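\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Si}{\mathcal S_\infty}
\newcommand{\Bi}{\mathcal B_\infty}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Reaching bifurcation values by a dimension count]
{Reaching bifurcation values at infinity by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dias and Tib\u ar on detecting the
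bifurcation values at infinity of a real polynomial by rational arcs. The bound
on the length of the arcs comes from counting monomials. The same count,
together with a parity argument, also reaches the values produced by the
singular locus, which the original statement includes and its proof leaves out.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial function $f\colon\bR^n\to\bR$ of degree $d\ge2$ is a locally
trivial fibration away from a finite set of values, its \emph{bifurcation
locus}. Besides the critical values, this set contains the set $\Bi(f)$ of
\emph{bifurcation values at infinity}, near which triviality fails outside every
compact set. For $n=2$ the bifurcation locus can be computed exactly, see
\cite{DJT}. In more variables one works with the supersets
$\Bi(f)\subset\Si(f)\subset K_\infty(f)$ given by $\rho$-regularity and by the
Malgrange condition, see \cite{DRT}, \cite{DT} and \S\ref{s:reg}.

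Jelonek and Kurdyka \cite{JK} showed that $K_\infty(f)$ is reached by a finite
dimensional space of rational arcs. Dias and Tib\u ar introduced a much smaller
space $\Arc(f)$, of dimension $n(1+d^n)$, and an algebraic subset
$\Arc_\infty(f)$ of it. Writing $b_0$ for the limit of $f$ along an arc, their
main theorem \cite[Theorem 3.4]{DT} reads:
\begin{equation}\label{eq:main}
\Si(f)\subset b_0(\Arc_\infty(f))\subset K_\infty(f).
\end{equation}
Dias, Tanab\'e and Tib\u ar later pointed out \cite[\S2.6]{DTT} that the proof
covers only the \emph{nontrivial part} $N\Si(f)$ of $\Si(f)$, and they weakened
the statement accordingly.

The difficulty is to find a real arc with a pole of order at most $d^{n-1}$. In
\cite{DT} one proves by transversality that a generic Milnor set is a curve
outside $\Sing f$, complexifies this curve, bounds its degree by B\'ezout's
theorem, parametrises its complex branches at infinity, and descends to a real
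parametrisation. The extension to mappings in \cite{DTT} refers back to this
argument in the case of functions.

Here these steps are replaced by linear algebra. A count of monomials gives one
equation of degree $\le d^{n-1}$ (Lemma \ref{l:count}), and an arc with a pole of
order $N$ gives $N$ roots of it (Proposition \ref{p:pole}). We need to know
nothing about the dimension, the smoothness or the complex branches of the Milnor
set. This proves the theorem in the form established in \cite{DT}, \cite{DTT}
(Theorem \ref{t:nontrivial}), quoting only the ordinary Curve Selection Lemma.

Since an equation passes to limits, the method also applies to the singular
locus, and in \S\ref{s:sing} we obtain \eqref{eq:main} as originally stated
(Theorem \ref{t:main}). That section is not elementary: it quotes two classical
facts on vanishing cycles. It concerns only the values left out by \cite{DT} and
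\cite{DTT}, for which we know of no earlier proof.

From \cite{DT} we keep the idea of using the Milnor set with a generic centre,
and from \cite{JK} the truncation of arcs. The count is the classical one from the
theory of algebraic dependence, and Lemma \ref{l:count} is a relative of Perron's
theorem, cf.\ \cite{Pe}, \cite{Je}.

\section{Regularity at infinity along arcs}\label{s:reg}

We fix $f$ and set $D:=d^{n-1}$, $f_i:=\partial f/\partial x_i$ and
$w\cdot x:=\sum_j w_jx_j$. We assume $n\ge2$, since for $n=1$ the three sets in
\eqref{eq:main} are empty.

\subsection{The $\rho$-nonregular values}
For $E\subset\bR^n$, let $J(E)$ be the set of finite limits of $f$ along sequences
of points of $E$ tending to infinity.

\begin{definition}[\cite{DT}, \cite{DTT}]
The \emph{Milnor set} $M_a(f)$ with centre $a\in\bR^n$ consists of the points
$x\in\bR^n$ at which $\grad f(x)$ and $x-a$ are linearly dependent. One sets
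\[
S_a(f):=J(M_a(f)),\qquad NS_a(f):=J(M_a(f)\setminus\Sing f),
\]
and $\Si(f):=\bigcap_{a\in\bR^n}S_a(f)$, $N\Si(f):=\bigcap_{a\in\bR^n}NS_a(f)$.
\end{definition}

An \emph{arc of order} $N\ge1$ is a series $\gamma(t)=\sum_{-\infty<k\le N}v_kt^k$
with $v_k\in\bR^n$ and $v_N\ne0$, convergent for large $|t|$. It \emph{lies in}
$E$ if $\gamma(t)\in E$ for $t\gg0$. Limits along arcs are taken as $t\to+\infty$.

\begin{remark}\label{r:csl}
If $E$ is semi-algebraic and $c\in J(E)$, then $f\to c$ along some arc lying in
$E$. This is the Curve Selection Lemma \cite[\S3]{Mi}, applied at the point $(0,c)$
to the image of $E\setminus\{0\}$ under $x\mapsto(x/\|x\|^2,f(x))$. It gives no
bound on the order.
\end{remark}

\subsection{The Malgrange condition}
The set $K_\infty(f)$ of \emph{asymptotic critical values} consists of the finite
limits of $f$ along sequences for which $\|x\|\to\infty$ and
$\|x\|\,\|\grad f(x)\|\to0$. The next lemma is \cite[Theorem 2.8]{DT} for
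functions, with a direct proof.

\begin{lemma}\label{l:malgrange}
If $f$ has a finite limit along an arc $\gamma$ lying in $M_a(f)$, then
$\|\gamma\|\,\|\grad f(\gamma)\|\to0$.
\end{lemma}

\begin{proof}
The vector $\grad f(\gamma)$ is a multiple of $\gamma-a$, and the series $\gamma$,
$\gamma-a$ and $t\gamma'/N$ have the same leading term. Therefore
\[
|t\,(f\circ\gamma)'|=|\grad f(\gamma)\cdot t\gamma'|
=(N+o(1))\,\|\gamma\|\,\|\grad f(\gamma)\|.
\]
The left side tends to $0$, since $f\circ\gamma$ is a power series in $1/t$.
\end{proof}

\section{Detecting the nontrivial values by rational arcs}\label{s:detect}

\subsection{An equation of degree $d^{n-1}$}
In this section we use the following lemma only for $\e=0$ and at real points.
The parameter $\e$ will serve in \S\ref{s:sing}.

\begin{lemma}\label{l:count}
For each $i\in\{1,\dots,n\}$ there is a real polynomial $Q_i(\e,a,w,X,U)$, not
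divisible by $\e$ and of degree $\le D$ in $U$, such that
\[
Q_i(\e,a,w,x_i,w\cdot x)=0\quad\text{for all }w\in\bR^n
\]
whenever $x,a\in\bC^n$ and $\e,\lambda\in\bC$ satisfy
\begin{equation}\label{eq:lagrange}
x-a=\lambda\grad(f+\e x_i)(x),\qquad x_i\ne a_i.
\end{equation}
\end{lemma}

\begin{proof}
Say $i=1$. We regard
\[
g_1:=f_1+\e,\qquad g_j:=x_jg_1-(x_1-a_1)f_j\quad(2\le j\le n)
\]
as polynomials of degree $\le d$ in $x_2,\dots,x_n$ over the ring
$A:=\bR[\e,a_1,w,x_1]$. For an integer $L$, consider the $(D+1)\binom{L+n-1}{n-1}$
products
\[
(w\cdot x)^k g_1^{\alpha_1}\cdots g_n^{\alpha_n},\qquad
0\le k\le D,\quad \alpha_1+\dots+\alpha_n=L.
\]
They have degree $\le dL+D$, so they lie in a free $A$-module of rank
$\binom{dL+D+n-1}{n-1}$. As $L\to\infty$, their number divided by this rank tends
to $(D+1)/d^{n-1}>1$. For large $L$ there is thus a nontrivial relation
\[
\sum_{k,\alpha}q_{k\alpha}\,(w\cdot x)^k g_1^{\alpha_1}\cdots g_n^{\alpha_n}=0,
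\qquad q_{k\alpha}\in A.
\]
After cancelling a power of $\e$, some $q_{k\alpha}$ is not divisible by $\e$.
Since $\alpha_2,\dots,\alpha_n$ determine $\alpha_1$, neither is
\[
Q_1:=\sum_{k,\alpha}q_{k\alpha}(\e,a_1,w,X)\,U^k a_2^{\alpha_2}\cdots a_n^{\alpha_n}.
\]
Under \eqref{eq:lagrange} we have $\lambda g_1=x_1-a_1\ne0$ and
$g_j=(x_j-\lambda f_j)g_1=a_jg_1$ for $j\ge2$. The relation becomes
$g_1^L\,Q_1(\e,a,w,x_1,w\cdot x)=0$, with $g_1\ne0$.
\end{proof}

Let $\Omega\subset\bR^n$ be the nonempty Zariski open set of centres $a$ for which
none of the $n$ polynomials $P_i(w,X,U):=Q_i(0,a,w,X,U)$ is zero. \emph{From now
on we fix $a\in\Omega$}, and we consider the semi-algebraic sets
\[
E_i:=\{x\in M_a(f)\mid \|x\|\le2n|x_i|,\ \
P_i(w,x_i,w\cdot x)=0\text{ for all }w\in\bR^n\}.
\]

\subsection{Bounding the order of a parametrisation}

\begin{proposition}\label{p:pole}
Every $c\in J(E_i)$ is the limit of $f$ along an arc of order $\le D$ lying in
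$M_a(f)$.
\end{proposition}

\begin{proof}
Take an arc $\gamma$ in $E_i$ as in Remark \ref{r:csl}, of order $N$. Its
coordinate $\gamma_i$ also has a pole of order $N$, so, using $|\gamma_i|^{1/N}$ as
parameter, we may assume $\gamma_i(t)=\pm t^N$. We may also assume that the
exponents occurring in $\gamma$ have greatest common divisor $q=1$, by taking
$t^q$ as parameter.

The $N$ series $\gamma(\zeta t)$, where $\zeta^N=1$, are then pairwise distinct.
For a general $w\in\bR^n$ the $N$ series $w\cdot\gamma(\zeta t)$ are still
distinct, and $P_i(w,X,U)$ is a nonzero polynomial in $X,U$. Substituting $\zeta t$
for $t$ in the identity
\[
P_i(w,\pm t^N,w\cdot\gamma(t))=0
\]
shows that all of them are roots of $P_i(w,\pm t^N,U)$. This is a nonzero
polynomial in $U$ of degree $\le D$ over the field $\bC((1/t))$. Hence $N\le D$.
\end{proof}

\subsection{The space of rational arcs}
Following \cite{DT}, let
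\[
\Arc(f):=\Big\{\xi(t)=\sum_{-(d-1)D\le k\le D}v_kt^k\ \Big|\ v_k\in\bR^n\Big\},
\]
and let $\Arc_\infty(f)$ be the subset defined by the conditions:
\begin{enumerate}
\item[(a)] $\sum_{k>0}\|v_k\|^2=1$;
\item[(b)] $f$ has a finite limit $b_0(\xi)$ along $\xi$;
\item[(c)] all the polynomials $f_j$ and $x_lf_j$ tend to $0$ along $\xi$.
\end{enumerate}
Condition (b) says that $f(\xi(t))$ contains no positive power of $t$, and (c) says
that the corresponding expansions contain only negative powers. These are therefore
the equations (a')--(d') of \cite[\S3.3]{DT}.

\begin{proposition}\label{p:trunc}
$J(E_i)\subset b_0(\Arc_\infty(f))\subset K_\infty(f)$ for every $i$.
\end{proposition}

\begin{proof}
Let $c\in J(E_i)$ and let $\gamma$ be given by Proposition \ref{p:pole}. It
satisfies (b) with limit $c$, and it satisfies (c) by Lemma \ref{l:malgrange}. As
in \cite[Lemma 3.3]{JK}, delete the terms of exponent $<-(d-1)D$ to get
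$\xi\in\Arc(f)$. For any polynomial $g$ of degree $\le d$, the mean value
inequality gives
\[
g(\gamma)-g(\xi)=O(t^{(d-1)D})\,O(t^{-(d-1)D-1})=O(1/t).
\]
So $\xi$ satisfies (b) with the same limit, and (c). Replacing $t$ by $\mu t$ for a
suitable $\mu>0$ yields (a).

The second inclusion holds because (a) forces $\|\xi\|\to\infty$, and
$\|x\|^2\|\grad f\|^2=\sum_{j,l}(x_lf_j)^2$.
\end{proof}

\begin{theorem}\label{t:nontrivial}
$N\Si(f)\subset NS_a(f)\subset b_0(\Arc_\infty(f))\subset K_\infty(f)$.
\end{theorem}

\begin{proof}
Let $x\in M_a(f)\setminus\Sing f$, so that $x-a=\lambda\grad f(x)$ for some
$\lambda$. Choose $i$ with $|x_i|$ maximal. If $\|x\|$ is large then $x_i\ne a_i$,
and $x\in E_i$ by Lemma \ref{l:count}. Thus $NS_a(f)\subset\bigcup_iJ(E_i)$, and
Proposition \ref{p:trunc} applies.
\end{proof}

\section{Detecting the values coming from the singular locus}\label{s:sing}

The next example shows why these values escape the argument by B\'ezout's theorem.

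\begin{example}
Let $f=(x_1^2+x_2^2)^2$ on $\bR^3$. For any centre $a$, the set
$M_a(f)\setminus\Sing f$ lies in the plane $x_3=a_3$, on which $f$ is proper. So
$N\Si(f)=\emptyset$, whereas $\Si(f)=\{0\}$ because of the singular $x_3$-axis.
This axis is not a component of the complex solution set of the equations of
$M_a(f)$: it is the intersection of two conjugate planes contained in that set.
\end{example}

We shall see that suitably chosen singular points nevertheless belong to the sets
$E_i$.

\subsection{Nearest singular points}
Let $F\colon\bC^m\to\bC$ be a nonconstant polynomial and let
$\Sigma:=\{F=0,\ \grad F=0\}$. The complex of vanishing cycles $\Phi:=\phi_F\bC$,
viewed on $\bC^m$, is constructible, is supported on $\Sigma$, and carries the
monodromy automorphism $h$. Its stalk at a point of $\Sigma$ computes the reduced
cohomology of the Milnor fibre, see \cite[\S8.6]{KS}. We quote two facts, both
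valid for arbitrary singularities.

\begin{enumerate}
\item[(A)] (A'Campo \cite{AC}.) At every $p\in\Sigma$ the local monodromy has
Lefschetz number $0$. Equivalently, $h$ has Lefschetz number $-1$ on $\Phi_p$.
\item[(B)] The microsupport of $\Phi$ lies in the closure of
$\{(y,\lambda\,dF(y))\mid y\in\bC^m,\ \lambda\in\bC\}$. In particular, if $\rho$ is
a smooth real function with $R\Gamma_{\{\rho\ge\rho(p)\}}(\Phi)_p\ne0$, then
$\partial\rho(p)=\lim\lambda_k\,dF(p_k)$ for some $p_k\to p$ and $\lambda_k\in\bC$.
\end{enumerate}
For nearby cycles, (B) follows from the formula for their characteristic cycle,
\cite[Theorem 5.5]{Gi} or \cite[Th\'eor\`eme 3.4.2]{BMM}. It passes to $\Phi$,
which after a shift is a quotient of the nearby cycles in the category of perverse
sheaves.

Our use of (A) is modelled on L\^e's proof of the non-splitting theorem \cite{Le},
and the parity argument is of the kind used by Sullivan \cite{Su}. For the relation
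between vanishing cycles and limits of critical points of complex perturbations,
compare \cite{MT}.

\begin{lemma}\label{l:nearest}
Let $F$ be a real polynomial in $m$ variables, let $b\in\bR^m$, and let $p$ be a
point of $\Sigma\cap\bR^m$ nearest to $b$. Then there are $p_k\in\bC^m$ and
$\lambda_k\in\bC$ such that
\[
p_k\to p,\qquad|\lambda_k|\to\infty,\qquad\lambda_k\grad F(p_k)\to p-b.
\]
\end{lemma}

\begin{proof}
If $p=b$, take $p_k=p$ and $\lambda_k=k$. Otherwise $F$ is nonconstant. Set
$\rho(y):=\sum_j|y_j-b_j|^2$ on $\bC^m$ and
\[
Z:=\Sigma\cap B\cap\{\rho<\rho(p)\},
\]
where $B$ is a small open ball centred at $p$. By the choice of $p$, the
semi-algebraic set $Z$ has no real point. Complex conjugation thus acts freely on
it, and $\chi(Z)$ is even.

By (A), the Lefschetz number of $h$ on $H^*(Z,\Phi)$ is $-\chi(Z)$. Indeed,
triangulate $\overline Z$ compatibly with $Z$ and $\Phi$, and subdivide
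barycentrically. Then $Z$ is the union of the open stars of the vertices lying in
$Z$. Each nonempty intersection of these stars is contractible, and the cohomology
of $\Phi$ on it is that of a stalk \cite[\S8.1]{KS}. The formula follows by
Mayer--Vietoris.

Since $-\chi(Z)\ne-1$, the $h$-equivariant restriction map
$\Phi_p\simeq R\Gamma(B,\Phi)\to R\Gamma(Z,\Phi)$ is not an isomorphism. For $B$
small enough this means, by constructibility, that
$R\Gamma_{\{\rho\ge\rho(p)\}}(\Phi)_p\ne0$. As $p$ and $b$ are real,
$\partial\rho(p)=\sum_j(p_j-b_j)\,dy_j$, and (B) provides the two sequences.
Finally $|\lambda_k|\to\infty$, because $\grad F(p_k)\to0$ and $p\ne b$.
\end{proof}

\subsection{The whole set $\Si(f)$}

\begin{theorem}\label{t:main}
For every $a\in\Omega$ one has
\[
\Si(f)\subset S_a(f)\subset b_0(\Arc_\infty(f))\subset K_\infty(f).
\]
\end{theorem}

\begin{proof}
We have $S_a(f)=NS_a(f)\cup J(\Sing f)$. By Theorem \ref{t:nontrivial} and
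Proposition \ref{p:trunc}, it is enough to show that each $c\in J(\Sing f)$ belongs
to some $J(E_i)$.

Since $f$ has finitely many critical values, the set $V:=f^{-1}(c)\cap\Sing f$ is
unbounded. So for some $i$, say $i=1$, it contains points $z$ with
$\|z\|\le n|z_1|$ and $|z_1|$ arbitrarily large. For such a $z$, put $r:=z_1$ and
let $x=(r,p)$ be a point of $V\cap\{x_1=r\}$ nearest to $a=(a_1,b)$. We claim that
$x\in E_1$ when $|r|$ is large. Since $f(x)=c$, this will give $c\in J(E_1)$.

Clearly $x\in M_a(f)$, and for large $|r|$ we have $r\ne a_1$ and
$\|x\|\le\|z\|+2\|a\|\le2n|r|$. It remains to check the equation. The function
$x_1$ has finitely many critical values on the semi-algebraic manifold
$f^{-1}(c)\setminus V$. Hence, for large $|r|$, the real singular zeros of
$F(y):=f(r,y)-c$ are exactly the points $y$ with $(r,y)\in V$, and Lemma
\ref{l:nearest} applies to $F$, $b$ and $p$. With its sequences, set
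\[
x^k:=(r,p_k),\qquad
a^k:=\big(a_1,\ p_k-\lambda_k\grad F(p_k)\big),\qquad
\e_k:=\frac{r-a_1}{\lambda_k}-f_1(x^k).
\]
Then $x^k,a^k,\e_k,\lambda_k$ satisfy \eqref{eq:lagrange}, so
$Q_1(\e_k,a^k,w,r,w\cdot x^k)=0$ for all $w$. Moreover $x^k\to x$, $a^k\to a$ and
$\e_k\to-f_1(x)=0$. In the limit we get $P_1(w,r,w\cdot x)=0$, which proves the
claim.
\end{proof}

\end{document}
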